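\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
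\newcommand{\sY}{\mathsf{Y}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\QMaps}{\mathsf{QMaps}}
\newcommand{\JPairs}{\pi_J\text{-}\mathsf{Pairs}}
\renewcommand{\bar}[1]{\overline{#1}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\cEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

\title{Stable pairs on ADE bundles are quasimaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
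Let $Y$ be a bundle of ADE surfaces over a smooth projective curve. For every fiberwise crepant contraction of $Y$, we show that each moduli space of Bryan--Steinberg pairs, of any rank, is isomorphic to a space of quasimaps to a Nakajima quiver variety, derived structures included. The maximal contraction extends Liu's BS/quasimaps correspondence to all types and genera. The trivial contraction gives a PT/quasimaps correspondence, for which we find a sharp stable range on product threefolds. It follows that K-theoretic vertices with three arbitrary legs are limits of quasimap vertices.
\end{abstract}

\section{Introduction}

\subsection{Curves in surface bundles}

\subsubsection{}

Let $S$ be a smooth surface and $C$ a smooth projective curve, both over $\bC$. A proper curve in $Y=S\times C$ which is flat over $C$ is a map $C\to\Hilb(S)$. The space of such curves can be completed in two ways.
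\begin{itemize}
\item One can add degenerate sheaves on $Y$, as in the theories of Pandharipande--Thomas (PT) \cite{PT} and Bryan--Steinberg (BS) \cite{BS}.
\item If $\Hilb(S)$ is a GIT quotient of an affine scheme, one can allow the map to meet the unstable locus at finitely many points. This gives quasimaps \cite{CKM,Ok}.
\end{itemize}
Equivariant K-theoretic counts depend on the boundary that is added. The strongest comparison one can hope for is an isomorphism of moduli spaces which respects obstruction theories, since it identifies all invariants at once.

\subsubsection{}

From now on $S$ is the minimal resolution of $\bC^2/\Gamma$, for a finite $\Gamma\subset\SL(2,\bC)$, with exceptional curves $E_1,\dots,E_r$. Each side then involves a choice. On the sheaf side, a subset $J\subset\{1,\dots,r\}$ determines the contraction $\pi_J$ of the curves $E_i$, $i\in J$, and hence a theory of $\pi_J$-stable pairs. For $J=\emptyset$ this is PT theory. On the quasimap side, $\Hilb^n(S)$ is a Nakajima quiver variety in many ways, because it is the moduli space of the sheaves $I_Z\otimes L$ for any line bundle $L$. The quasimap space depends on $L$. This paper matches the two choices.

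\subsection{Known correspondences}

\subsubsection{}

For $\Gamma=1$, stable pairs on local curves are quasimaps by a theorem of Diaconescu \cite{Di}. Liu \cite{Liu} treated $S=\cA_{m-1}$ and $C=\bP^1$, with the maximal contraction and $L=\cO$. Using the derived McKay equivalence and a classification of torus-fixed pairs, he proved that the BS $1$-leg vertex equals the quasimap vertex. He also identified the two moduli spaces of objects nonsingular at $\infty$.

Three questions remain in \cite{Liu}. The extension to all ADE bundles over $\bP^1$ is predicted there but not proved. The vertices with two or three legs have no quasimap counterpart. And a PT/quasimaps correspondence, a problem which Liu credits to Arbesfeld, Okounkov and Pushkar, is left open. See also \cite[\S1]{Ok2} for the expected role of ADE bundles in sheaf counting.

\subsubsection{}

Since then, P\u adurariu \cite{Pa} has constructed moduli spaces and virtual classes for BS pairs on projective threefolds. Kuhn, Liu and Thimm \cite{KLT} have related the $1$-leg PT and BS vertices in type A by wall-crossing. Nesterov \cite{Ne} has identified PT pairs on the product of a projective surface and a curve with maps to a stack of perverse sheaves on the surface. That stack is not of finite type, and the resulting theory is not the quasimap theory of a quiver variety.

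\subsection{Main results}

\subsubsection{}

Let $Y\to C$ be an ADE bundle; the genus is arbitrary and monodromy is allowed. Let $L$ be a line bundle of degree $0$ on $E_i$ for $i\in J$, and of degree at most $-N$ on the other $E_i$. Our main result, Theorem~\ref{thm:main}, is an isomorphism of derived moduli spaces
\begin{equation}\label{eq:intro}
\JPairs_\alpha(Y)\;\simeq\;\QMaps^L_\alpha\qquad\text{for } N>N_0(\alpha),
\end{equation}
for every $J$, every rank and every class $\alpha$.
\begin{itemize}
\item For the maximal contraction we take $L=\cO$, and there is no condition on $\alpha$. This is the BS/quasimaps correspondence in all types, genera and ranks.
\item For $J=\emptyset$, \eqref{eq:intro} is a PT/quasimaps correspondence.
\item For pairs $\cO\to F$ on $S\times C$ with $[F]=n[C]+\sum b_i[E_i]$ and $n\ge1$, the isomorphism holds when
\[ N>\chi(F)-n\chi(\cO_C)+(n-1)\Big(\sum b_i-1\Big). \]
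This bound is attained. So the dependence of $L$ on the class cannot be removed, except for the maximal contraction.
\end{itemize}

\subsubsection{}

Corollary~\ref{cor:one} gives the resulting equality of K-theoretic vertices with descendents. Applying \eqref{eq:intro} to a partial contraction of $\cA_{m+1}$, Corollary~\ref{cor:three} expresses the BS vertex of $\cA_{m-1}\times\bC$ with \emph{all} its legs as a limit of quasimap vertices. For $m=1$ this is the $3$-leg PT vertex of $\bC^3$. The targets in that case are the Nakajima varieties of the cyclic quiver with
\[ \bv=(n+N^2,\;n+N^2-N,\;n+N^2-N),\qquad \bw=(1,0,0). \]

Finally, Theorem~\ref{thm:general} removes the ADE hypothesis, for rational singularities which are affine over a curve. In that generality we treat only the maximal contraction, and we compare only the moduli functors.

\subsubsection{}

The proof uses no torus action. In sections~\ref{sec:pairs} and~\ref{sec:quivers} we describe pairs and quasimaps as framed complexes, and in section~\ref{sec:corr} we compare the stability conditions. A lower bound on degrees then shows that the stability condition defined by $L$ becomes that of $\pi_J$ once $N$ is large.

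Several ideas are borrowed. The use of the McKay equivalence is Liu's. The ADHM description of framed complexes is due to Drinfeld \cite[\S5]{BFG}, and monads over a curve appear in \cite{Sz,Di}. For exceptional curve classes, PT theory was reached as a limit of quiver stability chambers by Nagao--Nakajima \cite{NN} and Gholampour--Jiang \cite{GJ}. Pairs for a varying torsion pair are studied in \cite{BCR}. The use of $\cA_2$ to reach three legs goes back to \cite{MOOP}.

\section{Bryan--Steinberg pairs}\label{sec:pairs}

\subsection{Contractions and tilting}

\subsubsection{}\label{sec:setup}

Let $\pi\colon Y\to Y_0$ be a projective birational morphism of quasi-projective surfaces or threefolds. Assume that $Y$ is smooth, that $R\pi_*\cO_Y=\cO_{Y_0}$, and that the fibers have dimension at most $1$. Let $\sE$ be the category of coherent sheaves supported on finitely many fibers of $\pi$, and put
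\[ \sT\coloneqq\{T\in\sE \mid H^1(T)=0\}. \]
It is closed under quotients.

\begin{definition}[\cite{BS}]
A \emph{pair} is a map $s\colon\cO_Y\to F$, where $F$ has proper support of dimension at most $1$. It is \emph{$\pi$-stable} if $\coker s\in\sT$ and $\Hom(\sT,F)=0$.
\end{definition}

Throughout, restrictions of complexes are derived. Families are taken over bases of finite type, and stability is imposed on closed fibers.

\subsubsection{}\label{lem:tilt}

By Van den Bergh \cite[\S\S3.2--3.3]{VdB}, there is a vector bundle $\cR$ on $Y$ with the following properties. It is $\pi$-globally generated, it has $\cO_Y$ as a summand, $\det\cR$ is $\pi$-ample, and
\[ \Psi\coloneqq R\pi_*(\cR\otimes-) \]
is an equivalence from $D^b\mathrm{Coh}(Y)$ to the bounded derived category of coherent $\pi_*\cEnd\cR$-modules. We call these simply \emph{modules}. The inverse is $\Phi=\cR^\vee\otimes^L_{\pi_*\cEnd\cR}-$. Both functors are local over $Y_0$, and they remain inverse after taking the product with a base.

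The summand $\cO_Y$ defines a summand $K_0$ of each module $K$, with $\Psi(F)_0=R\pi_*F$. For $K$ of finite length put
\[ \zeta(K)\coloneqq\dim K-\rk\cR\cdot\dim K_0. \]
Let $\sF\coloneqq\{G\in\sE\mid H^0(\cR\otimes G)=0\}$, and let $\sT'\coloneqq\Psi(\sT)$ and $\sF'\coloneqq\Psi(\sF[1])$. We need the following standard facts.

\begin{lemma}
\begin{enumerate}[label=(\alph*)]
\item For a sheaf $F$, the complex $\Psi F$ is a module if and only if $R^1\pi_*F=0$.
\item For a module $K$, the complex $\Phi K$ lies in degrees $-1,0$, and there is an exact sequence of modules
\[ 0\to\Psi(\cH^{-1}(\Phi K)[1])\to K\to\Psi(\cH^0(\Phi K))\to0. \]
\item $(\sT,\sF)$ is a torsion pair in $\sE$, and $(\sF',\sT')$ is a torsion pair in the category of finite length modules.
\item $\zeta<0$ on nonzero objects of $\sF'$. For $T\in\sT$ we have $\zeta(\Psi T)\ge0$, with equality exactly when $T$ has finite length.
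\end{enumerate}
\end{lemma}

\begin{proof}
Locally over $Y_0$, the sheaf $\cR\otimes F$ is a quotient of a sum of copies of $F$, and it contains $F$ as a summand. Since $R^2\pi_*=0$, this gives (a).

The spectral sequence with terms $R^q\pi_*(\cR\otimes\cH^{q'}(\Phi K))$ has $q\in\{0,1\}$, so it degenerates. Its terms therefore vanish unless $q+q'=0$. This gives (b), and with it the second torsion pair in (c).

For $G\in\sE$, consider the triangle $\Phi\cH^0(\Psi G)\to G\to\Phi\cH^1(\Psi G)[-1]$. By (b) its outer terms lie in degrees $[-1,0]$ and $[0,1]$. So both are sheaves, and they lie in $\sT$ and $\sF$ respectively. Also $\Hom(\sT,\sF)=0$, because modules have no negative Ext groups. This completes (c).

By Riemann--Roch, $\zeta(K)$ is the degree of $\det\cR$ on the curve class of $\Phi K$. This gives (d).
\end{proof}

\subsection{The threefold}

\subsubsection{}

Let $\rho_0=\bC,\rho_1,\dots,\rho_r$ be the irreducible representations of $\Gamma$, of dimensions $\delta_i$. On the ADE surface $S$ we take for $\cR$ the direct image of the structure sheaf of the universal $\Gamma$-cluster $\Sigma\subset S\times\bC^2$. Then modules are coherent sheaves on $[\bC^2/\Gamma]$, and $\Psi$ is the derived McKay equivalence \cite{KV,BKR}. We have $\cR=\bigoplus\rho_i\otimes\cR_i$ with $\rk\cR_i=\delta_i$ and $\cR_0=\cO_S$, and
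\begin{equation}\label{eq:free}
\Phi(U\otimes\cO)=(\cR^\vee\otimes U)^\Gamma
\end{equation}
for each representation $U$. The line bundles $\det\cR_1,\dots,\det\cR_r$ form the basis of $\Pic S$ dual to the curves $E_i$ \cite{GSV}.

\subsubsection{}

Let $\sG$ be the normalizer of $\Gamma$ in $\GL(2,\bC)$, and let $P\to C$ be a principal $\sG/\Gamma$-bundle. The \emph{ADE bundle} $Y$ is the associated bundle with fiber $S$. It has a contraction $\pi\colon Y\to Y_0$ to the bundle with fiber $\bC^2/\Gamma$. Put
\[ \cC\coloneqq[P/\sG],\qquad \fY\coloneqq[(P\times\bC^2)/\sG]\;\subset\;\bar\fY\coloneqq[(P\times\bP^2)/\sG]. \]
Let $D\subset\bar\fY$ be the divisor at infinity, and let $\cN$ be the rank two bundle on $\cC$ of linear functions on $\fY$. In the \emph{product case} $P$ is trivial, so that $Y=S\times C$ and $\cC=C\times B\Gamma$. \'Etale locally on $C$ we are always in this case.

Since $Y$ and $\fY$ agree away from the origin, we can glue $D$ to $Y$. This gives a smooth proper orbifold $p\colon\bar Y\to C$ with fiber $\bar S$. We also write $D$ for the boundary of $\bar S$, so that $\omega_{\bar S}=\cO(-3D)$.

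The correspondence $\Sigma$ is $\sG$-equivariant. Hence $\Psi$ and $\Phi$ extend to inverse equivalences between perfect complexes on $\bar Y$ and on $\bar\fY$. They are the identity near $D$, and they commute with base change and with pushforward to $C$. By \eqref{eq:free}, $\Phi$ takes vector bundles to vector bundles. We extend $\cR_i$ to $\bar S$ by the same formula.

\subsubsection{}\label{lem:twist}

\begin{definition}
A \emph{twist} is a line bundle $L$ on $\bar Y$ which \'etale locally on $C$ has the form $\bigotimes_{i\ge1}(\det\cR_i)^{-\ell_i}$, with all $\ell_i\ge0$. Its \emph{type} and \emph{depth} are
\[ J\coloneqq\{i\mid\ell_i=0\},\qquad N\coloneqq\min_{i\notin J}\ell_i . \]
The trivial twist has depth $\infty$.
\end{definition}

The restriction $L|_D$ is pulled back from $\cC$. The crepant contractions $\pi_J$ of $Y$ over $Y_0$ correspond to the monodromy-invariant subsets $J$. Each such $J$ is the type of twists of arbitrarily large depth: since the Cartan matrix is invertible, we can use line bundles of $\pi$-exceptional divisors. We fix a line bundle $H$ whose inverse is a twist of type $\emptyset$. In the product case we take all twists to be pulled back from $\bar S$, and $H=\bigotimes_{i\ge1}\det\cR_i$.

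Let $\sT_J$ be the category $\sT$ of the contraction $\pi_J$, and let $\sT_L\coloneqq\sT\otimes L^{-1}$.

\begin{lemma}
Let $L$ have type $J$ and depth $N$. Then $\sT_J\subset\sT_L\subset\sT$. If $T\in\sT_L$ is not in $\sT_J$, then $\chi(T\otimes H^k)\ge N+k$ for all $k\ge0$.
\end{lemma}

\begin{proof}
The bundle $L^{-1}$ is globally generated on $S$, so $\sT_L\subset\sT$. Suppose that the support of $T\in\sE$ contains no curve $E_i$ with $i\notin J$. Then a general section of $L^{-1}$ does not vanish on it, so $T\otimes L\cong T$. Such a sheaf lies in $\sT_L$ if and only if it lies in $\sT_J$.

Any other $T\in\sT_L$ contains some $E_i$, $i\notin J$, in its support. As $\chi(T\otimes L)\ge0$, we get $\chi(T\otimes H^k)\ge\deg(L^{-1}\otimes H^k)|_{E_i}\ge N+k$.
\end{proof}

\subsection{Framed complexes}

\subsubsection{}

Fix a nonzero vector bundle $\cW$ on $\cC$. A \emph{framed complex} is a perfect complex $I$ on $\bar Y$ with an isomorphism $I|_D\cong\cW\otimes\cO_D$. It is a vector bundle near $D$. Framed complexes form a derived stack \cite{TV} with tangent complex $R\Hom(I,I(-D))[1]$. The \emph{class} of $I$ is the function $\chi(I\otimes-)$ on $K(\bar Y)$.

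\begin{definition}
A framed complex $I$ is \emph{prestable} if it lies in degrees $0,1$, with $\cH^0(I)$ torsion-free and $\cH^1(I)\in\sT$. For $*\in\{J,L\}$, it is \emph{$*$-stable} if moreover
\[ \cH^1(I)\in\sT_*\qquad\text{and}\qquad\Hom(\sT_*,I[1])=0. \]
Let $\JPairs_\alpha(Y)$ be the derived stack of $J$-stable complexes of class $\alpha$.
\end{definition}

For $J=\emptyset$ this is the framed form of Toda's higher rank PT stability \cite{To}. We now check that in rank one it recovers the usual pairs.

\subsubsection{}\label{lem:vanish}

\begin{lemma}
If $I$ is prestable, then $R^qp_*I(mD)=0$ for $q\ge2$ and $m\ge-2$. The complex $Rp_*I(-D)$ is concentrated in degree $1$.
\end{lemma}

\begin{proof}
For such $q$ and $m$, the framing shows that $R^qp_*I(mD)\to R^qp_*I((m+1)D)$ is injective. The colimit is the $q$-th direct image of $I|_Y$. It vanishes, because $Y_0$ is affine over $C$ and $R^2\pi_*\cH^0(I)=R^1\pi_*\cH^1(I)=0$.

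We have $p_*(\cW\otimes\cO_D(m))=0$ for $m<0$. So a local section of $p_*\cH^0(I)(-D)$ vanishes to infinite order along $D$. It is zero, since $\cH^0(I)$ is torsion-free.
\end{proof}

\subsubsection{}\label{prop:pairs}

\begin{proposition}
Let $\cW=\cO$ and $*\in\{J,L\}$. The assignment $(F,s)\mapsto I=[\cO\to F]$ identifies flat families of pairs satisfying $\coker s\in\sT_*$ and $\Hom(\sT_*,F)=0$ with families of $*$-stable complexes of degree zero on every $E_i$.
\end{proposition}

\begin{proof}
A flat family of pairs gives a framed complex, since $F$ vanishes near $D$. On a closed fiber its cohomology sheaves are an ideal sheaf and $\coker s$. A sheaf $T\in\sE$ has codimension at least $2$, so $\Ext^{\le1}(T,\cO)=0$ and $\Hom(T,I[1])=\Hom(T,F)$. Thus the two stability conditions agree.

Conversely, let $I$ be a family of such complexes over a scheme $X$. We claim that the framing extends to a unique map $I\to\cO$. By Lemma~\ref{lem:vanish} and base change, $H^q(\bar S,I_u(-2D))=0$ for $q\ge2$ and all closed points $u\in C\times X$. By Serre duality, the perfect complex $\cK\coloneqq Rp_*I^\vee(-D)$ has Tor-amplitude in degrees $\ge1$. Therefore $\cH^1(\cK)$ is locally a subsheaf of a vector bundle, $Rp_*I^\vee$ lies in degrees $\ge0$, and restriction to $D$ gives an exact sequence
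\[ 0\to R^0p_*I^\vee\to\cO_{C\times X}\xrightarrow{\;\partial\;}\cH^1(\cK). \]
The claim says that $\partial=0$.

Let $U\subset C\times X$ be the open set where $I_u$ is a torsion-free sheaf. The line bundle $\det I_u$ has degree zero on each $E_i$ and on $D$, so it is trivial. The framing therefore trivializes $\det I$ over $U$. A flat family of rank one torsion-free sheaves maps canonically to its determinant, by the maximal minors of a two-term resolution. Hence $\partial|_U=0$. But $U$ is dense in every fiber over $X$, so it is schematically dense. This proves the claim.

Let $F$ be the cone of $I\to\cO$. Over each closed point of $X$, the map $\cH^0(I)\to\cO$ is injective, so $F$ is a sheaf there. Thus $F$ is an $X$-flat sheaf. It vanishes near $D$ and has finite length on the fibers over $U$, so $\cO\to F$ is a family of pairs. Finally, $\Ext^{<0}(I,F)=0$ on closed fibers, since $\Hom(\coker s,F)=0$. The same then holds in the family, so the two constructions are inverse on isomorphisms as well.
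\end{proof}

\subsubsection{}

For a pair, the trace-free part $R\cHom(I,I)_0$ is supported away from $D$, and $R\Gamma(\cO(-D))=0$. So the natural map
\[ R\Hom(I,I(-D))\to R\Gamma(Y,R\cHom(I,I)_0) \]
is an isomorphism, also in families. The tangent map of a family of perfect complexes is given by its Atiyah class \cite[Appendix A]{STV}. Hence our derived structure induces the usual obstruction theory of PT and BS pairs, defined by the trace-free Atiyah class.

\section{Quiver varieties and quasimaps}\label{sec:quivers}

\subsection{Monads}

\subsubsection{}\label{sec:monad}

Let $X$ be a base carrying vector bundles $\cN$, of rank two, and $\cW$. An \emph{ADHM datum} on $X$ is a vector bundle $\cV$ with maps
\[ B\colon\cN\otimes\cV\to\cV,\qquad i\colon\cW\to\cV,\qquad j\colon\det\cN\otimes\cV\to\cW, \]
such that $\mu\coloneqq[B_1,B_2]+ij$ vanishes. Here $B_1,B_2$ are the components of $B$ in a local frame $x,y$ of $\cN$. On the $\bP^2$-bundle with coordinates $[x:y:t]$, the datum defines the \emph{monad}
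\begin{equation}\label{eq:monad}
M=\Big[\det\cN\otimes\cV(-1)\xrightarrow{\;a\;}(\cN\otimes\cV)\oplus\cW\xrightarrow{\;b\;}\cV(1)\Big]
\end{equation}
in degrees $-1,0,1$. Locally,
\[ a=(tB_1-x,\;tB_2-y,\;tj)^{\top},\qquad b=(y-tB_2,\;tB_1-x,\;ti),\qquad ba=t^2\mu. \]
If $X$ is derived, the datum includes a null-homotopy $\eta$ of $\mu$, and $M$ is the twisted complex with the extra component $t^2\eta$. In all cases the restriction of $M$ to $D=\{t=0\}$ is canonically $\cW\otimes\cO_D$.

Over an ordinary affine base, there are no negative Ext groups between monads, and morphisms in the derived category are chain maps. This is because $\cO(-1),\cO,\cO(1)$ is a strong exceptional collection. Comparing coefficients of $x,y,t$ shows that a chain map is a pair of maps $\cV\to\cV'$, $\cW\to\cW'$ commuting with $B,i,j$. Over a point, a datum with $\cW=0$ is a finite length sheaf $K$ on $\bC^2$, and its monad is the Koszul resolution of $K[-1]$.

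\subsubsection{}\label{prop:adhm}

For ordinary bases, the next statement is essentially Drinfeld's theorem \cite[\S5]{BFG}, and we follow the argument of \cite[Chapter 2]{Na1}.

\begin{proposition}
Over any derived base, \eqref{eq:monad} is an equivalence between ADHM data and framed perfect complexes of Tor-amplitude $[-1,1]$.
\end{proposition}

\begin{proof}
The statement is local, so we may assume that $\cN$ and $\cW=W\otimes\cO$ are trivial. It then concerns a morphism from the derived stack $\bigsqcup_V[\mu^{-1}(0)/\GL(V)]$ to an open substack of framed complexes on $\bP^2$.

\emph{Truncations.} Let $M$ be a framed complex of Tor-amplitude $[-1,1]$ over an ordinary affine base. On a fiber, $H^q(M(m))=0$ for $q\ge2$ and $m\gg0$. Descending induction, using the framing, extends this to $m\ge-2$. The same holds for $M^\vee$, so by duality $H^q(M(m))=0$ for $q\le0$ and $m\le-1$. The framing then gives $H^{<0}(M)=0$, and the Euler sequence gives $H^{\le0}(M\otimes\Omega^1)=0$. By duality $H^{\ge2}(M\otimes\Omega^1)=0$.

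Thus the direct images of $M(-2)$, $M\otimes\Omega^1$ and $M(-1)$ are vector bundles $V'$, $\widetilde W$ and $V$, placed in degree $1$. Beilinson's resolution of the diagonal gives
\[ M\cong\big[V'(-1)\xrightarrow{a}\widetilde W\xrightarrow{b}V(1)\big],\qquad a=a_1x+a_2y+a_0t,\quad b=b_1x+b_2y+b_0t. \]
Compute $R\Gamma(M|_D)$ and $R\Gamma(M^\vee|_D)$ from this complex. We find that $(b_1,b_2)\colon\widetilde W\to V^{\oplus2}$ is surjective with kernel $W$, and that $(a_1,a_2)\colon V'^{\oplus2}\to\widetilde W$ is a subbundle with cokernel $W$. The composite $W\to\widetilde W\to W$ is the identity, since the two maps represent the framing and its inverse.

So $\widetilde W=V'^{\oplus2}\oplus W$, and $(b_1,b_2)$ is invertible on $V'^{\oplus2}$. The equation $ba|_D=0$ says that $b_1a_1=b_2a_2=0$ and $b_1a_2=-b_2a_1$. Hence $b_1a_2$ identifies $V'$ with $V$. The remaining coefficients of $ba=0$ put $M$ in the form \eqref{eq:monad}. Together with the description of chain maps in \S\ref{sec:monad}, this gives an equivalence of truncations.

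\emph{Tangent complexes.} It remains to show that the map of tangent complexes is a quasi-isomorphism at each closed point. In degrees $\le0$ this follows from the equivalence of truncations.

The $q$-th term of $\cHom^\bullet(M,M(-1))$, for $|q|\le2$, is a sum of copies of $\cO(q-1)$. It follows that $R\Hom(M,M(-1))[1]$ lies in degrees $\le1$ and has Euler characteristic $2\dim V\dim W$. The same is true of the tangent complex of $[\mu^{-1}(0)/\GL(V)]$. So it is enough to prove surjectivity in degree $1$.

The group $\Ext^2(M,M(-1))$ is a quotient of $\Hom(V(-1),V)=\End(V)\otimes\langle x,y,t\rangle$. Since $a\equiv-(x,y,0)^\top$ modulo $t$, every class is represented by $t\eta$ for some $\eta\in\End V$. Now take the derived dual numbers $\bC[\epsilon]$ with $\deg\epsilon=-1$, and the null-homotopy $\epsilon\eta$ of $\mu=0$. This changes the differential of $M$ by $\epsilon t\cdot t\eta$. So it is a tangent vector mapping to the class of $t\eta$, up to sign.
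\end{proof}

\subsection{The stability chamber}

\subsubsection{}\label{sec:king}

A $\Gamma$-equivariant ADHM datum $(V,W,B,i,j)$ over a point is a representation of the framed doubled affine Dynkin quiver, satisfying the moment map equation. Let $\bv$ and $\bw$ be its dimension vectors. We use the stability parameter $\theta=\zeta+\varepsilon\dim$, with $0<\varepsilon\ll1$. In type A this is the chamber used in \cite{Liu}. By King's criterion \cite{Ki}, the datum is stable if and only if
\begin{itemize}
\item $\zeta(K)\ge0$ for every subrepresentation $K\subset\ker j$, and
\item $\zeta(K)<0$ for every nonzero quotient representation $K$ of $V$ in which the image of $i$ is zero.
\end{itemize}
Here each $K$ is a datum with zero framing, that is, a finite length module. Let $\cM(\bv,\bw)$ be the Nakajima variety of stable data.

By Lemma~\ref{lem:tilt}(c,d), a module with $\zeta<0$ has a nonzero submodule in $\sF'$, and a nonzero module with $\zeta\ge0$ has a nonzero quotient in $\sT'$. Also $\sF'$ is closed under quotients, and $\sT'$ under submodules. Therefore
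\begin{equation}\label{eq:king}
\text{a datum is stable}\iff\text{it has no nonzero map from $\sF'$ and none to $\sT'$.}
\end{equation}

\subsubsection{}\label{lem:surface}

The following is Nakajima's theorem \cite{Na2}; see also \cite{Ku}. We prove it in order to have it for our functor $\Phi$.

\begin{lemma}
A datum is stable if and only if $I=\Phi(M)$ is a torsion-free sheaf on $\bar S$. Every framed torsion-free sheaf arises in this way.
\end{lemma}

\begin{proof}
The complex $I$ consists of vector bundles in degrees $-1,0,1$, and it is a vector bundle near $D$. So $\cH^{-1}(I)=0$, and both $\cH^1(I)$ and the torsion of $\cH^0(I)$ lie in $\sE$. Thus $I$ is a torsion-free sheaf if and only if
\[ \Hom(\sE,I)=0=\Hom(I,\sE[-1]). \]
The groups $\Hom(\sT,I)$ and $\Hom(I,\sF[-1])$ always vanish, being negative Ext groups between monads. By \eqref{eq:king}, stability says that $\Hom(\sF,I)$ and $\Hom(I,\sT[-1])$ vanish. The first claim now follows from Lemma~\ref{lem:tilt}(c).

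Let $I$ be a framed torsion-free sheaf, and let $G$ be in $\sT$ or $\sF[1]$. Then $\Hom(I,G[q])=0$ for $q\le-2$. For $q\ge2$ this group is dual to $\Hom(G,I[2-q])=0$. Hence $\Psi I$ has Tor-amplitude $[-1,1]$, and Proposition~\ref{prop:adhm} applies.
\end{proof}

\subsection{Quasimaps}

\subsubsection{}

\begin{definition}
A \emph{quasimap} with framing $\cW$ is an ADHM datum on $\cC$ whose fiber over a general point of $C$ is stable.
\end{definition}

In the product case, with $\cW$ constant, $\cV=\bigoplus\rho_i\otimes\cV_i$ is a quiver bundle on $C$. We then recover the stable quasimaps from the fixed curve $C$ to $\cM(\bv,\bw)$. In general these are the quasimaps twisted by $P$ and $\cW$. Allowing derived families gives a derived moduli space whose tangent complex is
\[ R\Gamma\Big(\cC,\ \cEnd\cV\to\cHom(\cN\otimes\cV\oplus\cW,\cV)\oplus\cHom(\det\cN\otimes\cV,\cW)\xrightarrow{d\mu}\cHom(\det\cN\otimes\cV,\cV)\Big). \]
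This is the usual obstruction theory of quasimaps \cite{CKM,Ok}.

\section{The pairs/quasimaps correspondence}\label{sec:corr}

\subsection{The correspondence}

\subsubsection{}\label{thm:main}

Fix an ADE bundle $Y$, a framing $\cW$ and a class $\alpha$. For a twist $L$, let $\QMaps^L_\alpha$ be the derived space of quasimaps with framing $\cW\otimes L|_D$ such that
\begin{equation}\label{eq:map}
I\coloneqq\Phi(M)\otimes L^{-1}
\end{equation}
has class $\alpha$. This is an open and closed condition. In the product case it fixes the ranks and degrees of the bundles $\cV_i$.

In the product case, we record the class of a pair $\cO\to F$ by
\[ [F]=n[C]+\beta,\qquad\beta=\sum b_i[E_i],\qquad d=\chi(F)-n\chi(\cO_C), \]
and we put $|\beta|=\sum b_i$.

\begin{theorem}
Let $L$ be a twist of type $J$ and depth $N$.
\begin{enumerate}[label=(\roman*)]
\item The map \eqref{eq:map} is an isomorphism from $\QMaps^L_\alpha$ to the derived stack of $L$-stable complexes of class $\alpha$.
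\item There is a number $N_0$, depending only on $Y$, $\cW$ and $\alpha$, such that for $N>N_0$ the map \eqref{eq:map} is an isomorphism
\[ \QMaps^L_\alpha\simeq\JPairs_\alpha(Y). \]
In particular, for $L=\cO$ and $\pi_J=\pi$ this holds in every class.
\item For pairs of class $(n,\beta,d)$ on $S\times C$, one can take
\begin{equation}\label{eq:N0}
N_0=d+\max(n-1,0)\,(|\beta|-1).
\end{equation}
This bound is sharp. Namely, let $C=\bP^1$, $n\ge1$ and $\beta=b[E_i]$, with $b\ge1$ and $\ell_i=N$. Then the conclusion of (ii) fails whenever $N\le N_0$.
\end{enumerate}
\end{theorem}

We prove (i) in \S\ref{sec:stab}, (ii) in \S\ref{sec:partial} and (iii) in \S\ref{sec:range}.

\subsubsection{}

For pairs on $S\times C$ the dictionary is explicit. By Lemma~\ref{lem:surface} and Proposition~\ref{prop:adhm}, the target of the quasimaps is the moduli space of the sheaves $I_Z\otimes L$, which is $\Hilb^n(S)$. Pushing forward $M(-1)$ gives
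\begin{equation}\label{eq:V}
\cV_i=Rp_*\big(I\otimes L\otimes\cR_i(-D)\big)[1].
\end{equation}
So in K-theory $\cV_i$ is $Rp_*(F\otimes L\otimes\cR_i)$ plus a constant class, and
\begin{equation}\label{eq:deg}
\deg\cV_i=\delta_i\Big(d-\sum_{e=1}^r\ell_eb_e\Big)+b_i,\qquad b_0\coloneqq0.
\end{equation}
If $L=\cO(\gamma)$ with $\gamma=\sum a_iE_i$, then $\bw=(1,0,\dots,0)$, and Riemann--Roch gives
\[ v_i=(n-\gamma^2/2)\,\delta_i-a_i,\qquad a_0\coloneqq0. \]
The example in the introduction is $\gamma=N(E_1+E_2)$ on $\cA_2$.

\subsection{Stability conditions}\label{sec:stab}

\subsubsection{}

A complex $I$ is $L$-stable if and only if $I\otimes L$ is $\cO$-stable. So for (i) we may assume $L=\cO$. Apply Proposition~\ref{prop:adhm} over the product of $\cC$ with a derived base, and then apply $\Phi$. This identifies the quasimap space with an open substack of the derived stack of framed complexes on $\bar Y$. By Lemma~\ref{lem:surface}, its closed points are the complexes $I$ such that
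\begin{enumerate}[label=(\Alph*)]
\item $\Psi I$ has Tor-amplitude $[-1,1]$, and
\item the restriction of $I$ to a general fiber of $p$ is a torsion-free sheaf.
\end{enumerate}
Part (i) therefore follows from the next proposition.

\begin{proposition}
A framed complex satisfies (A) and (B) if and only if it is $\cO$-stable.
\end{proposition}

\begin{proof}
Consider the condition
\begin{equation}\label{eq:shape}
\text{$I$ lies in degrees $0,1$, and $\cH^1(I)$ and the torsion of $\cH^0(I)$ lie in $\sE$.}
\end{equation}
It holds if $I$ is $\cO$-stable. It also follows from (A) and (B). Indeed, by (A) and Proposition~\ref{prop:adhm}, $I$ is a complex of vector bundles in degrees $-1,0,1$. So $\cH^{-1}(I)$, which vanishes near $D$, is zero. By (B), the other two sheaves in \eqref{eq:shape} are supported over finitely many points of $C$. They vanish near $D$, so they lie in $\sE$. Conversely \eqref{eq:shape} implies (B). We may thus assume \eqref{eq:shape}, and must show that (A) is equivalent to stability.

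Along $D$, condition (A) holds by the framing. So (A) says that $\Hom(\Psi I,K[q])=0$ for $|q|\ge2$ and all finite length sheaves $K$ on $\fY$. Apply Serre duality on the threefold $\bar\fY$ to the range $q\ge2$, and use Lemma~\ref{lem:tilt}(c). Then (A) becomes
\[ \Hom(I,G[q])=0\quad(q\le-2),\qquad\Hom(G,I[q])=0\quad(q\le1), \]
for all $G$ in $\sT$ or $\sF[1]$. Since $I$ lies in degrees $0,1$, only four of these conditions are not automatic:
\[ \Hom(\cH^1(I),\sF)=0,\qquad\Hom(\sF,\cH^0(I))=0=\Hom(\sT,\cH^0(I)),\qquad\Hom(\sT,I[1])=0. \]
The first says that $\cH^1(I)\in\sT$. The next two say that $\cH^0(I)$ is torsion-free. The last is the remaining condition for stability.
\end{proof}

\subsection{Partial contractions}\label{sec:partial}

\subsubsection{}\label{lem:bound}

The general fiber of a prestable complex of class $\alpha$ lies in a Nakajima variety $\cM$ determined by $\alpha$ and $\cW$. Choose $k\ge0$ such that
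\begin{equation}\label{eq:k}
H^1(S,G\otimes H^k)=0\qquad\text{for all sheaves }G\in\cM.
\end{equation}
This is possible by Serre vanishing for the universal sheaf along $S\times\cM\to(\bC^2/\Gamma)\times\cM$, since the top direct image $R^1$ commutes with base change. Define
\[ \Lambda(I)\coloneqq-\deg Rp_*\big(I\otimes H^k(-D)\big). \]
This is additive in triangles and depends only on the class of $I$. For $T\in\sE$ we have $\Lambda(T[-1])=\chi(T\otimes H^k)$.

\begin{lemma}
There is a constant $c$ such that $\Lambda(I)\ge-c$ for every prestable $I$ whose general fiber lies in $\cM$. In the product case with constant $\cW$, one can take $c=0$.
\end{lemma}

\begin{proof}
For $G\in\cM$ and $m\ge0$, the spaces $H^1(\bar S,G\otimes H^k(mD))$ form a sequence of surjections. Its colimit is zero by \eqref{eq:k}, so the spaces vanish for large $m$. Vanishing is an open condition on $G$, and $\cM$ is of finite type. Hence one value of $m$ works for all $G$.

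The complex $I'\coloneqq I\otimes H^k$ is prestable by Lemma~\ref{lem:twist}, with framing $\cW'\coloneqq\cW\otimes H^k|_D$. By Lemma~\ref{lem:vanish}, $\Lambda(I)=\deg R^1p_*I'(-D)$. There is an exact sequence
\[ \cU\coloneqq p_*\big(I'(mD)|_{(m+1)D}\big)\to R^1p_*I'(-D)\to R^1p_*I'(mD), \]
and its last term is a torsion sheaf by the choice of $m$. So $\Lambda(I)$ is at least the degree of some quotient of $\cU$.

Now $\cU$ has a filtration with graded pieces $p_*(\cW'\otimes\cO_D(e))$, for $0\le e\le m$. These vector bundles do not depend on $I$, so the degrees of their quotients are bounded below. In the product case with constant $\cW$ they are trivial, and their quotients have degree $\ge0$.
\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $N_0\coloneqq\Lambda(\alpha)+c-k$, and let $N>N_0$. By (i), we must show that $L$-stability and $J$-stability agree in class $\alpha$. Lemmas~\ref{lem:bound} and~\ref{lem:twist} give the following statement.
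\begin{itemize}
\item[($\star$)] Suppose that $\alpha$ is the class of $I'\oplus T[-1]$, where $I'$ is prestable and $T\in\sT_L$. Then $T\in\sT_J$.
\end{itemize}
Indeed, otherwise $\Lambda(\alpha)=\Lambda(I')+\chi(T\otimes H^k)\ge-c+N+k>\Lambda(\alpha)$.

Let $I$ be $L$-stable. Applying ($\star$) to $I'=\cH^0(I)$ and $T=\cH^1(I)$ gives $\cH^1(I)\in\sT_J$. Since $\sT_J\subset\sT_L$, the complex $I$ is $J$-stable.

Let $I$ be $J$-stable. Then $\cH^1(I)\in\sT_L$. Suppose there is a nonzero map $f\colon T\to I[1]$ with $T\in\sT_L$. Choose a maximal subsheaf of $T$ on which $f$ vanishes, and factor $f$ through the quotient, which is again in $\sT_L$. We may thus assume that $f$ is nonzero on every nonzero subsheaf of $T$. Form the triangle $I\to I'\to T\xrightarrow{f}I[1]$. It gives an exact sequence
\[ 0\to\cH^0(I)\to\cH^0(I')\to T\to\cH^1(I)\to\cH^1(I')\to0. \]
So $\cH^1(I')\in\sT$. The torsion of $\cH^0(I')$ injects into $T$. The map $f$ vanishes on this subsheaf, because its inclusion factors through $I'$. Hence it is zero, and $I'$ is prestable. By ($\star$), $T\in\sT_J$. This contradicts $\Hom(\sT_J,I[1])=0$, so $I$ is $L$-stable.
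\end{proof}

\subsection{The stable range}\label{sec:range}

\subsubsection{}

For pairs on $S\times C$ we have $\cM=\Hilb^n(S)$ and $c=0$. We claim that $k=\max(n-1,0)$ satisfies \eqref{eq:k}. First, $H^1(S,H^k)=0$, since $H$ is globally generated and the singularity is rational. Second, $H$ is very ample on $S$ \cite[Theorem 12.1]{Li}. A subscheme of length $n$ in projective space imposes independent conditions on forms of degree $n-1$. Hence $H^1(S,I_Z\otimes H^k)=0$.

Since $H$ has degree $1$ on each $E_i$, we have $\Lambda(\alpha)=\deg Rp_*(F\otimes H^k)=d+k|\beta|$. This gives \eqref{eq:N0}. The next example completes the proof of the theorem.

\subsubsection{}

\begin{example}
In the situation of (iii), suppose that $N\le N_0=d+(n-1)(b-1)$. Write $E=E_i\times\{0\}$. Choose a divisor $Z'\subset E_i\times\bP^1$ of class $n[\bP^1]+(b-1)[E_i]$ which does not contain $E$, and let $Z=Z'+E$. Then
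\[ 0\to\cO_E(-n)\to\cO_Z\to\cO_{Z'}\to0,\qquad\chi(\cO_{Z'})=n-(n-1)(b-1). \]
Push out along an inclusion $\cO_E(-n)\subset\cO_E(N_0-1)$. This gives a pure sheaf $F\supset\cO_Z$, with $F/\cO_Z$ of finite length and $\chi(F)=d+n$. The support of $F$ contains no curve contracted by $\pi_J$. So $\cO\to F$ is a $\pi_J$-stable pair of class $(n,\beta,d)$.

But the subsheaf $\cO_E(N_0-1)$ lies in $\sT_L$, because $N_0-1-N\ge-1$. So the pair is not $L$-stable, and by (i) it does not come from a quasimap.
\end{example}

\section{Vertices}

\subsection{One leg}

\subsubsection{}

Let $Y=S\times\bP^1$ and $\cW=\cO$, and fix $n$. Let $\bT'$ be a maximal torus of the centralizer of $\Gamma$ in $\GL(2,\bC)$. Let $\bT=\bT'\times\bC^\times_z$, where the second factor rotates $\bP^1$. Consider the open locus of pairs whose fiber over $\infty$ is an ideal sheaf of points. As in \cite{Liu}, define
\[ \sV_J(\tau)\coloneqq\sum_{\beta,d}Q^dA^\beta\,\ev_{\infty,*}\big(\widehat\cO^{\vir}\otimes\tau\big), \]
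with coefficients in the localized $\bT$-equivariant K-theory of $\Hilb^n(S)$. Here $\widehat\cO^{\vir}=\cO^{\vir}\otimes\cK_{\vir}^{1/2}$. The \emph{descendent} $\tau$ is a polynomial in exterior powers of the classes $Rp_*(F\otimes\xi)|_0$, for $\xi\in K_{\bT'}(S)$, and of their duals.

The bundles $L\otimes\cR_i$ generate $K_{\bT'}(S)$ over $K_{\bT'}(\mathrm{pt})$. So by \eqref{eq:V}, descendents are exactly the corresponding polynomials in the tautological bundles $\cV_i|_0$. Let $\sV^L_{\QMaps}(\tau)$ be the quasimap vertex with this insertion, in the variables $\prod\fz_i^{\deg\cV_i}$. It is defined by localization, the fixed loci being proper \cite[\S7.2]{Ok}. We use the same square root of $\cK_{\vir}$ on both sides.

\subsubsection{}\label{cor:one}

\begin{corollary}
Let $S$ be any ADE surface, and let $L$ have type $J$ and depth $N$. Set
\[ Q=\prod_{i=0}^r\fz_i^{\delta_i},\qquad A_i=\fz_i\,Q^{-\ell_i}\quad(1\le i\le r). \]
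Then $\sV_J(\tau)$ and $\sV^L_{\QMaps}(\tau)$ have the same coefficient of $Q^dA^\beta$ whenever $N$ exceeds \eqref{eq:N0}. For $L=\cO$ the two series are equal.
\end{corollary}

\begin{proof}
The isomorphism of Theorem~\ref{thm:main} is $\bT$-equivariant. By Lemma~\ref{lem:surface} it matches the conditions at $\infty$ and the maps $\ev_\infty$. The change of variables is \eqref{eq:deg}.
\end{proof}

The case of type A with $L=\cO$ and $\tau=1$ is the main theorem of \cite{Liu}.

\subsection{Three legs}

\subsubsection{}

Take $S=\cA_{m+1}$ with $m\ge1$, and $J=\{2,\dots,m\}$. Let $o_-\in E_1$ and $o_+\in E_{m+1}$ be the two outer fixed points, with toric charts $U_\pm$. The charts at the other $m$ fixed points cover a copy $S'$ of $\cA_{m-1}$. On $S'$ the map $\pi_J$ is the maximal contraction, and $E_1$, $E_{m+1}$ compactify the two noncompact invariant curves.

We write coordinates and their weights by the same letters. Let $u_\pm,v_\pm$ be the coordinates on $U_\pm$, with $u_\pm$ running along the compact curve. A partition $\lambda_\pm$ defines a monomial curve in $U_\pm\times\bC$. Its structure sheaf has the basis $u_\pm^ev_\pm^az^b$, with $e\ge0$ and $(a,b)\in\lambda_\pm$.

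Fix $\lambda_-$, $\lambda_+$ and a fixed point $\nu\in\Hilb^n(S')$. Consider the $\bT$-fixed $\pi_J$-stable pairs with $\ev_\infty=\nu$ which restrict to these two structure sheaves on $U_\pm\times\bC$. They are exactly the fixed BS pairs on $\cA_{m-1}\times\bC$ with legs $\lambda_-,\lambda_+,\nu$. Their contribution to $\sV_J(1)|_\nu$ is the \emph{$3$-leg BS vertex} $\sV_{\lambda_-\lambda_+\nu}$. We keep the edge terms, which form an overall factor depending only on the legs. Up to that factor, the case $m=1$ is the K-theoretic form of the PT vertex of \cite{PT2}.

\subsubsection{}\label{cor:three}

The legs can be read off from the tautological bundles of a quasimap. Let $W$ be its framing, and put
\[ \sY_\pm\coloneqq L|_{o_\pm}^{-1}\cdot\Big(\cR|_{o_\pm}^\vee\cdot\big(W-(1-x)(1-y)\,\cV|_0\big)\Big)^\Gamma. \]
These are descendents. Let $\sV^L_{\lambda_-\lambda_+\nu}$ be the contribution to $\sV^L_{\QMaps}(1)|_\nu$ of those fixed components on which the characters of $\sY_\pm$ are
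\begin{equation}\label{eq:legs}
1-(1-v_\pm)(1-z)\sum_{(a,b)\in\lambda_\pm}v_\pm^az^b.
\end{equation}

\begin{corollary}
With the change of variables of Corollary~\ref{cor:one},
\[ \sV_{\lambda_-\lambda_+\nu}=\lim_{N\to\infty}\sV^L_{\lambda_-\lambda_+\nu}, \]
and the coefficients of $Q^dA^\beta$ agree as soon as $N$ exceeds \eqref{eq:N0}. In any finite set of degrees, $\sV^L_{\lambda_-\lambda_+\nu}$ equals the descendent vertex $\sV^L_{\QMaps}(f(\sY_-,\sY_+))|_\nu$, for some polynomial $f$ over the fraction field of $K_\bT(\mathrm{pt})$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it is enough to show that \eqref{eq:legs} selects the pairs with the given legs. By \eqref{eq:free} and \eqref{eq:monad}, $\sY_\pm$ is the class of the fiber of $I$ at $(o_\pm,0)$. At a fixed pair its character is
\[ 1-(1-u_\pm)(1-v_\pm)(1-z)\operatorname{char}F(U_\pm\times\bC). \]
So \eqref{eq:legs} says that on this chart $F$ has the character of the monomial curve.

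No curve contracted by $\pi_J$ meets the chart, so $\coker s$ has finite length there. Thus all but finitely many basis monomials of the curve are nonzero in the image of $s$. Each of them divides infinitely many others, so all are nonzero. Comparing characters, $s$ is surjective and $F$ is the structure sheaf of the curve. The converse is clear.

A finite set of degrees contains finitely many fixed components. On each of them, $\sY_\pm$ is the sum of its character and a nilpotent class. By the Chinese remainder theorem, some polynomial $f(\sY_-,\sY_+)$ equals $1$ on the components satisfying \eqref{eq:legs} and $0$ on the others.
\end{proof}

\section{Beyond ADE bundles}

\subsection{Rational singularities}

\subsubsection{}

Return to a general threefold contraction $\pi$ as in \S\ref{sec:setup}, and suppose that $Y_0$ has a dominant affine morphism to $C$. The composite $p\colon Y\to C$ may have singular fibers, and $\pi$ need not be crepant. One example is the product of $C$ with any resolution of an affine surface with rational singularities.

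Let $\Pi\coloneqq p_*\cEnd\cR$, a sheaf of algebras on $C$. A \emph{framed representation} over $u\in C$ is a finite-dimensional $\Pi|_u$-module $V$ with $\zeta(V)=0$, together with a vector $i\in V_0$. Stability is King's condition of \S\ref{sec:king}, with $j=0$. A \emph{quasimap} is a $\Pi$-module $\cV$ which is a vector bundle on $C$, together with a section of $\cV_0$, such that the general fiber is stable.

\subsubsection{}\label{thm:general}

\begin{theorem}
The functor $\Psi$ identifies length $n$ subschemes of $p^{-1}(u)$ with stable framed representations having $\dim V_0=n$. It identifies the moduli functor of $\pi$-stable pairs on $Y$ with that of quasimaps.
\end{theorem}

For the first statement with $n=1$, compare Karmazyn \cite{Ka}.

\begin{proof}
The criterion \eqref{eq:king} still applies. Having no map from $\sF'$ means that $\Phi V\in\sT$. Since $\zeta(V)=0$, this means that $\Phi V$ is a sheaf of finite length, namely $\dim V_0$. Having no map to $\sT'$ which kills $i$ then means that the section $\cO_Y\to\Phi V$ is surjective. This proves the first statement.

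Let $(F,s)$ be $\pi$-stable. The sheaf $F$ is an extension of an object of $\sT$ by a quotient of $\cO_Y$, so $R^1\pi_*F=0$. Hence $\cV=\Psi F$ is a module. It is coherent over $\cO_C$, because $F$ has proper support. For a module $K$ of finite length, Lemma~\ref{lem:tilt}(b) gives
\[ \Hom(K,\cV)=\Hom(\cH^0(\Phi K),F)=0. \]
So $\cV$ is torsion-free over $C$, and hence a vector bundle. The section $s$ is a section of $\cV_0=Rp_*F$, and the general fiber is stable by the first statement.

Conversely, let $\cV$ be a quasimap, and let $F=\Phi\cV$ with its section $s$. The support of $\cV$ in $Y_0$ is finite over $C$, so $F$ has proper support. On a general fiber, $F$ is a finite length sheaf generated by $s$. Therefore $F$ has support of dimension at most $1$, and both $\cH^{-1}(F)$ and the cokernel of $\cO_Y\to\cH^0(F)$ lie in $\sE$.

By Lemma~\ref{lem:tilt}(b), $\Psi(\cH^{-1}(F)[1])$ is then a finite length submodule of $\cV$, so it is zero. Thus $F$ is a sheaf with $R^1\pi_*F=0$, and its quotient $\coker s$ lies in $\sT$. Finally, $\Hom(\sT,F)=\Hom(\sT',\cV)=0$. So the pair is $\pi$-stable.

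The functors $\Psi$ and $\Phi$ commute with restriction to the points of a base. A bounded above complex with coherent cohomology, whose restrictions to all closed points of the base are sheaves, is a flat family of sheaves. So the bijection holds for families.
\end{proof}

\end{document}
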